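\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EO}{\mathrm{EO}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{\textbf{Chebotar\"ev's Theorem in Small Characteristic\\ and EVENODD Codes with Any Number of Parities}}
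\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over the complex numbers, every minor of the Fourier matrix of prime order $p$ is nonzero. The known analogues in characteristic $q$ require $q$ to be large in terms of $p$, whereas erasure codes built from XORs and cyclic shifts need $q=2$. We show that minors of bounded order are nonzero in \emph{every} characteristic. For each $k$, if $p$ is sufficiently large and $q$ has large multiplicative order modulo $p$, for instance if $q$ is a primitive root, then no minor of order at most $k$ vanishes in characteristic $q$. For all but $O(x^{1/4})$ primes $p\le x$, the order $k$ may be as large as $(\log p)^{1/3-o(1)}$. The main tool is a rearrangement theorem for complex numbers: if the $a_i$ are distinct and the $b_j$ are distinct, then each vertex of the convex hull of the sums $\sum_i a_ib_{\sigma(i)}$ comes from exactly one permutation $\sigma$.

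We also determine the behavior, for large primes with primitive root $2$, of the generalized EVENODD codes of Blaum, Bruck and Vardy. For every number $r\ge3$ of parity columns, the full-length code is MDS once $p>(r-1)^{2r-4}$. The MDS property for all large such primes was previously known for $r\le 8$.
\end{abstract}

\tableofcontents

\section{Motivation and Contributions}

\subsection{Introduction}

A storage array survives disk failures by keeping parity disks next to its data disks. The best possible protection is given by a maximum distance separable (MDS) code, in which $r$ parity disks suffice to rebuild any $r$ lost disks. Array codes aim to provide this with XORs and cyclic shifts only. The standard example is the EVENODD code \cite{BBBM}, which has $p$ data columns, for a prime $p$, and two parity columns computed along lines of slopes $0$ and $1$.

Blaum, Bruck and Vardy \cite{BBV} extended this code to $r$ parity columns by using the slopes $0,\dots,r-1$. Their code is MDS for every prime when $r\le3$, but for $r\ge4$ the answer depends on $p$. For each $r\le 8$ they proved the MDS property for all but finitely many of the primes that have $2$ as a primitive root. Hou, Shum and Li \cite{HSL} treated $r\ge9$. Their bound on $p$ grows with the number of data columns and so applies to shortened codes. To our knowledge, the following question has stayed open for every $r\ge9$.
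\begin{quote}
\emph{Is the full-length code with $r$ parity columns MDS for all sufficiently large primes $p$ that have $2$ as a primitive root?}
\end{quote}

This is a question about minors of the Fourier matrix $(\omega^{ab})_{a,b\in\F_p}$, where $\omega$ is a primitive $p$th root of unity. Over $\C$, all of these minors are nonzero by a theorem of Chebotar\"ev \cite{EI,SL}, which is equivalent to the sharp uncertainty principle on $\Z/p\Z$ \cite{Tao}. The array codes need a version of this theorem in characteristic $2$.

Finite-field versions have been studied in their own right. Zhang \cite{Zhang} proved that all minors are nonzero in characteristic $q$ if $q$ is a primitive root modulo $p$ and exceeds a bound depending on $p$. Emmrich and Kunis \cite{EK} lowered the bound and removed the condition on the order. Results of this kind are applied to Fourier matrices of composite order in \cite{CLM,Loukaki}. They do not reach a fixed characteristic once $p$ is large. In characteristic $2$, earlier results concern special sets of rows. These include the short intervals above, and the multiplicative subgroups of order $3$ and $4$ that occur in the work of Blaum and Roth \cite{BR} and of Louidor and Roth \cite{LR}.

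In this paper we answer the question above affirmatively for all $r$. We then prove the corresponding statement for arbitrary sets of rows and columns of bounded size, in every characteristic.

\subsection{Main Contributions}

Throughout, $p$ and $q$ are distinct primes and
\[
h=\frac{p-1}{\ord_p(q)}
\]
is the \emph{index} of $q$ modulo $p$. Thus $h=1$ exactly when $q$ is a primitive root. A \emph{Fourier minor of order $k$ in characteristic $q$} is a determinant $\det(\omega^{a_ib_j})_{1\le i,j\le k}$, where $\omega\in\Fbar_q$ is a primitive $p$th root of unity, $a_1,\dots,a_k\in\F_p$ are distinct, and $b_1,\dots,b_k\in\F_p$ are distinct.

\begin{theorem}[restatement of Theorem~\ref{thm:evenodd}]
Let $r\ge3$. If $p>\bigl(h(r-1)^2\bigr)^{r-2}$, then the generalized EVENODD code over $\F_q$ with $p$ data columns and $r$ parity columns is MDS.
\end{theorem}

Taking $q=2$ and $h=1$ answers the question. The proof is short, because the slopes are small integers and therefore carry an order. Our main theorem makes no assumption on the rows or the columns.

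\begin{theorem}[restatement of Theorem~\ref{thm:main}]
For every $k\ge2$ there is a set $\cE_k$ of at most $k^{6k^3}$ primes, each at most $\exp(k^{12k})$, with the following property. If $p\notin\cE_k$ and $p>(2kh)^{(k-1)^2}$, then every Fourier minor of order at most $k$ in characteristic $q$ is nonzero.
\end{theorem}

The set $\cE_k$ does not depend on $q$, and there is no lower bound on $q$. Since $\cE_k$ is small, for almost all primes $p$ one can take $k$ of size $(\log p/\log\log p)^{1/3}$ (Corollary~\ref{cor:almostall}). Some restriction on $k$ and some restriction on $h$ are both necessary (Proposition~\ref{prop:necessary}). Table~\ref{tab:compare} compares these results with earlier ones.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{|c|c|c|c|}
\hline
Source & Minors covered & Characteristic & Condition on $p$\\
\hline
\cite{BBV} & rows in $\{0,\dots,r-1\}$, $r\le8$ & $q=2$ & $h=1$, $p$ large\\
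\hline
\cite{HSL} & any $r$, shortened code & $q=2$ & $h=1$, $p$ large\\
\hline
\cite{Zhang} & all & large in terms of $p$ & $h=1$\\
\hline
\cite{EK} & all & large in terms of $p$ & none\\
\hline
Theorem~\ref{thm:evenodd} & rows in $\{0,\dots,r-1\}$, any $r$ & any & $p>(h(r-1)^2)^{r-2}$\\
\hline
Theorem~\ref{thm:main} & all of order at most $k$ & any & $p\notin\cE_k$, $p>(2kh)^{(k-1)^2}$\\
\hline
\end{tabular}
\caption{Non-vanishing of Fourier minors over finite fields.}
\label{tab:compare}
\end{table}

Both theorems are unconditional. As with the results of \cite{BBV}, the supply of primes of small index for a given $q$ is a separate matter, which we discuss in Remark~\ref{rem:artin}.

\subsection{The complex rearrangement theorem}

A Fourier minor is a signed sum of the powers $\omega^{s_\sigma}$, where
\[
s_\sigma=\sum_{i=1}^k a_ib_{\sigma(i)}\qquad(\sigma\in S_k)
\]
are the \emph{permutation sums}. Chebotar\"ev's theorem shows that, after equal powers are collected, some coefficient is a nonzero integer. That integer could be even. To work in every characteristic, we find a sum that is attained only once.

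For real numbers such a sum is provided by the rearrangement inequality. However, a configuration in $\F_p$ need not have a real model (Example~\ref{ex:cube}). We therefore need the following statement, which we have not seen before.

\begin{theorem}[restatement of Theorem~\ref{thm:rearr}]
Let $a_1,\dots,a_k\in\C$ be distinct and let $b_1,\dots,b_k\in\C$ be distinct. Every vertex of the convex hull of the permutation sums equals $s_\sigma$ for exactly one $\sigma$.
\end{theorem}

\begin{proof}[Proof idea]
Two permutations at the same vertex give a closed polygon in $\C^2$ on which $\oint a\,db=0$. Linear programming duality shows that this polygon is a monotone set, and that it does not cross itself. In Minty's coordinates \cite{Minty,AA}, it becomes the graph of a $1$-Lipschitz map on a simple plane polygon. The equation $\oint a\,db=0$ says that this map preserves the enclosed signed area, so the map is a rigid motion. But the map has derivative $1$ on some sides and $-1$ on the others.
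\end{proof}

\subsection{From complex numbers to finite fields}

\begin{theorem}[restatement of Theorem~\ref{thm:unique}]
If $p\notin\cE_k$, then for any two subsets of $\F_p$ of the same size $j\le k$, some permutation sum is attained exactly once.
\end{theorem}

\begin{proof}[Proof idea]
If every sum is repeated, the coincidences form a system of bilinear equations that has no complex solution with distinct coordinates. The arithmetic Nullstellensatz then gives a nonzero integer divisible by $p$. Only $k^2$ of the equations are needed, which keeps the number of such integers small.
\end{proof}

To pass from a unique sum to a nonzero minor, we dilate the exponents so that the minor becomes a polynomial of degree less than $\ord_p(q)$. Dilation by the pigeonhole principle is a standard rectification device \cite{BLR}. The transfer of small algebraic configurations from $\F_p$ to $\C$ was studied by Grosu \cite{Grosu}.

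\subsection{Use of AI}

This paper was written by an AI model. No proof in it depends on a computer calculation.

\subsection{Open problems}

\begin{enumerate}
\item Is the largest prime that must be placed in $\cE_k$ at most $\exp(k^{O(1)})$?
\item When $2$ is a primitive root, what is the smallest order of a vanishing Fourier minor in characteristic $2$? For almost all $p$, our results place it between $(\log p)^{1/3-o(1)}$ and $(p-1)/2$.
\item Can the bound on $p$ in Theorem~\ref{thm:evenodd} be made polynomial in $r$ when $h=1$?
\end{enumerate}

\section{Preliminaries}

Logarithms are natural unless a base is shown. The \emph{width} of a nonzero Laurent polynomial is the difference between its largest and smallest exponents.

\subsection{Roots of unity in characteristic \texorpdfstring{$q$}{q}}

\begin{lemma}\label{lem:width}
Let $D\in\Z[X,X^{-1}]$ have a coefficient equal to $\pm1$ and width less than $(p-1)/h$. Then $D(\eta)\neq0$ for every primitive $p$th root of unity $\eta\in\Fbar_q$.
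\end{lemma}

\begin{proof}
After multiplication by a power of $X$, the reduction of $D$ modulo $q$ is a nonzero polynomial of degree less than $\ord_p(q)$. The minimal polynomial of $\eta$ over $\F_q$ has degree $\ord_p(q)$.
\end{proof}

\begin{lemma}[Dirichlet]\label{lem:dirichlet}
Let $c_1,\dots,c_n\in\F_p$, and let $M$ be a positive integer with $M^n<p$. There are $t\in\F_p^*$ and integers $\gamma_1,\dots,\gamma_n$ such that $\gamma_l\equiv tc_l\pmod p$ and $|\gamma_l|<p/M$ for all $l$.
\end{lemma}

\begin{proof}
Cut $[0,p)^n$ into $M^n$ half-open cubes of side $p/M$. Two of the $p$ points $(tc_1,\dots,tc_n)\bmod p$, $t\in\F_p$, lie in the same cube. Take their difference.
\end{proof}

For constants $a,b\in\F_p$ we have $\omega^{(a_i-a)(b_j-b)}=\omega^{a_ib_j}\,\omega^{-a_ib}\,\omega^{-ab_j}\,\omega^{ab}$. Translating the $a_i$ or the $b_j$ therefore only rescales the rows and columns, and it does not affect whether a minor vanishes.

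\subsection{Generalized EVENODD codes}

Let $R=\F_q[x]/(1+x+\dots+x^{p-1})$. An element of $R$ is a column of $p-1$ symbols of $\F_q$. Multiplication by a power of $x$ is a cyclic shift, followed by the subtraction of one symbol from all the others.

\begin{definition}[\cite{BBV}]
Let $\Lambda\subseteq\F_p$ be a set of $r$ slopes. The code $\EO_q(p,\Lambda)$ encodes data columns $(c_a)_{a\in\F_p}\in R^p$ by appending the parity columns
\[
P_\lambda=\sum_{a\in\F_p}x^{\lambda a}c_a\qquad(\lambda\in\Lambda).
\]
It is \emph{MDS} if any $r$ of its $p+r$ columns can be recovered from the others. The \emph{generalized EVENODD code} is the case $\Lambda=\{0,\dots,r-1\}$, and the codes of \cite{BBV} have $q=2$.
\end{definition}

The following criterion is standard \cite{BBV}.

\begin{lemma}\label{lem:criterion}
If every Fourier minor in characteristic $q$ whose rows are indexed by a subset of $\Lambda$ is nonzero, then $\EO_q(p,\Lambda)$ is MDS.
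\end{lemma}

\begin{proof}
Suppose that $j$ data columns and $r-j$ parity columns are lost. The surviving parities give $j$ linear equations over $R$ for the lost data columns. Their matrix is a $j\times j$ submatrix of $(x^{\lambda a})$. By hypothesis, its determinant does not vanish at any primitive $p$th root of unity in $\Fbar_q$. These are the roots of $1+x+\dots+x^{p-1}$, so the determinant is a unit of $R$. We recover the data and then recompute the lost parities.
\end{proof}

\subsection{The arithmetic Nullstellensatz}

\begin{theorem}[{Krick, Pardo and Sombra \cite[Theorem 1]{KPS}}]\label{thm:kps}
Let $f_1,\dots,f_s\in\Z[X_1,\dots,X_n]$ have no common zero in $\C^n$. Suppose that their degrees are at most $d$ and their coefficients are at most $e^H$ in absolute value. Then the ideal $(f_1,\dots,f_s)$ of $\Z[X_1,\dots,X_n]$ contains a nonzero integer $N$ with
\[
\log|N|\le 4n(n+1)\,d^n\bigl(H+\log s+(n+7)\,d\log(n+1)\bigr).
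\]
\end{theorem}

\subsection{Assignments and Lipschitz maps}

We use the duality theorem for the assignment problem; see \cite[Chapter 17]{Schrijver}.

\begin{theorem}[Egerv\'ary]\label{thm:egervary}
For every real $k\times k$ matrix $(c_{ij})$ there are real numbers $x_i,y_j$ with the following two properties. First, $c_{ij}\le x_i+y_j$ for all $i,j$. Second, $c_{i\sigma(i)}=x_i+y_{\sigma(i)}$ for all $i$ whenever $\sigma$ maximizes $\sum_ic_{i\sigma(i)}$.
\end{theorem}

We also need the equality case of the fact that a contraction cannot increase area.

\begin{lemma}\label{lem:area}
Let $\Omega\subset\C$ be the interior of a simple closed polygon, and let $F:\partial\Omega\to\C$ be $1$-Lipschitz. If
\[
\oint_{\partial\Omega}\overline F\,dF=\oint_{\partial\Omega}\overline w\,dw,
\]
then $F(w)=cw+c'$ for some constants $c,c'\in\C$.
\end{lemma}

\begin{proof}
The hypothesis does not depend on the orientation of $\partial\Omega$, so we orient it positively. By Kirszbraun's theorem \cite[2.10.43]{Federer}, $F$ extends to a $1$-Lipschitz map $\C\to\C$. Green's formula gives
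\begin{equation}\label{eq:green}
\frac1{2i}\oint_{\partial\Omega}\overline F\,dF=\int_\Omega\bigl(|\partial F|^2-|\overline\partial F|^2\bigr)\,dA .
\end{equation}
To justify \eqref{eq:green} for a Lipschitz map, apply it to mollifications of $F$. These are $1$-Lipschitz and converge uniformly, so the left sides converge. Their derivatives converge boundedly almost everywhere, so the right sides converge.

By hypothesis, the left side of \eqref{eq:green} is the area of $\Omega$. The operator norm of the derivative of $F$ is $|\partial F|+|\overline\partial F|$, which is at most $1$. Hence $|\partial F|=1$ and $\overline\partial F=0$ almost everywhere in $\Omega$. By Weyl's lemma, $F$ is holomorphic in $\Omega$. Its derivative has constant modulus on a connected open set and is therefore constant. The conclusion extends to $\partial\Omega$ by continuity.
\end{proof}

\section{Generalized EVENODD Codes with Any Number of Parities}

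We begin with consecutive slopes. Here the real rearrangement inequality is enough, and the bound on $p$ is better than in the general case.

\begin{theorem}\label{thm:evenodd}
Let $r\ge3$ and $p>\bigl(h(r-1)^2\bigr)^{r-2}$. Then $\EO_q(p,\{0,\dots,r-1\})$ is MDS. In particular, the binary code is MDS whenever $2$ is a primitive root modulo $p$ and $p>(r-1)^{2r-4}$.
\end{theorem}

\begin{proof}
The hypothesis implies $p>r$, so the slopes are distinct modulo $p$. By Lemma~\ref{lem:criterion}, it suffices to show that
\[
\Delta=\det(\omega^{a_i\lambda_l})_{1\le i,l\le j}\neq0
\]
for all integers $0\le\lambda_1<\dots<\lambda_j\le r-1$ and all distinct $a_1,\dots,a_j\in\F_p$. This is clear for $j=1$. For $j=r$, the minor $\Delta$ is a Vandermonde determinant. So assume $2\le j\le r-1$, and translate so that $a_1=0$.

Put $M=h(r-1)^2$, so that $M^{j-1}<p$. Lemma~\ref{lem:dirichlet}, applied to $a_2,\dots,a_j$, gives $t\in\F_p^*$ and integers $\alpha_i\equiv ta_i\pmod p$ with $|\alpha_i|<p/M$. Set $\alpha_1=0$. The $\alpha_i$ are distinct, since they are distinct modulo $p$. Let $\eta$ be the primitive $p$th root of unity with $\eta^t=\omega$. Then $\Delta=D(\eta)$, where
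\[
D(X)=\sum_{\sigma\in S_j}\operatorname{sgn}(\sigma)X^{e_\sigma},\qquad e_\sigma=\sum_{i=1}^j\alpha_i\lambda_{\sigma(i)}.
\]
By the rearrangement inequality, $e_\sigma$ is largest only for the permutation that matches the $\alpha_i$ with the $\lambda_l$ in increasing order. So the leading coefficient of $D$ is $\pm1$. For any $\sigma$ and $\tau$,
\[
|e_\sigma-e_\tau|\le(r-1)\sum_{i=2}^j|\alpha_i|<\frac{(r-1)(r-2)p}{M}=\frac{r-2}{r-1}\cdot\frac ph\le\frac{p-1}h .
\]
Lemma~\ref{lem:width} now gives $\Delta\ne0$.
\end{proof}

\begin{remark}\label{rem:artin}
Assume the generalized Riemann hypothesis and fix $q$. Then $q$ is a primitive root for a positive proportion of the primes \cite{Hooley}, and $h\le\log p$ for almost all primes \cite{EM}. In that case, for each $r$, Theorem~\ref{thm:evenodd} applies to a set of primes of relative density one. The same is true of Theorem~\ref{thm:main} for each $k$. Unconditionally, every prime $q$, with at most two exceptions, is a primitive root for infinitely many $p$ \cite{HB}.
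\end{remark}

\section{Chebotar\"ev's Theorem in Small Characteristic}

We now allow arbitrary rows. The proof of Theorem~\ref{thm:evenodd} relied on an ordered model of the rows and columns, and such a model may not exist.

\begin{example}\label{ex:cube}
Let $p\equiv1\pmod3$, let $u\in\F_p^*$ have order $3$, and take $a_i=b_i=u^i$ for $i\in\Z/3\Z$. The three cyclic shifts $\sigma(i)=i+c$ all have $s_\sigma=u^c\sum_iu^{2i}=0$.

No real triples with distinct entries satisfy these coincidences. If $\sum_ia_ib_{i+c}$ is independent of $c$, then the product of a nonzero-frequency Fourier coefficient of $(a_i)$ and one of $(b_i)$ vanishes. A real triple with such a vanishing coefficient is constant.

Over $\C$, we can take $u=e^{2\pi i/3}$. The sum $0$ then occurs three times, while the vertices $3$, $3u$ and $3u^2$ of the convex hull occur once each.
\end{example}

\subsection{Unique permutation sums modulo \texorpdfstring{$p$}{p}}

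The next proof uses the complex rearrangement theorem, Theorem~\ref{thm:rearr}. That theorem is proved at the end of the section, independently of what comes in between.

\begin{theorem}\label{thm:unique}
There are sets of primes $\cE_2\subseteq\cE_3\subseteq\cdots$ such that $|\cE_k|\le k^{6k^3}$, every element of $\cE_k$ is at most $\exp(k^{12k})$, and the following holds. Let $p\notin\cE_k$ and $1\le j\le k$. If $a_1,\dots,a_j\in\F_p$ are distinct and $b_1,\dots,b_j\in\F_p$ are distinct, then there is $\sigma\in S_j$ such that $s_\sigma\ne s_\tau$ for all $\tau\neq\sigma$.
\end{theorem}

\begin{proof}
The case $j=1$ is trivial. For $j\ge2$ and $\sigma,\tau\in S_j$, put
\[
L_{\sigma,\tau}=\sum_{i=1}^jX_i\bigl(Y_{\sigma(i)}-Y_{\tau(i)}\bigr),
\qquad
W=Z\prod_{i<l}(X_l-X_i)(Y_l-Y_i)-1 .
\]
All these polynomials have coefficients in $\{0,\pm1\}$. For $W$, this follows from the expansion of the Vandermonde determinant. Call a set $\cL$ of at most $j^2$ of the forms $L_{\sigma,\tau}$ \emph{inconsistent} if $\cL\cup\{W\}$ has no complex zero.

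\medskip\noindent\textbf{The exceptional primes.}
Apply Theorem~\ref{thm:kps} to an inconsistent $\cL$, with $n=2j+1$, $d=j^2$, $H=0$ and $s\le j^2+1$. For $j\ge2$ we have
\[
4n(n+1)\le30j^2,\qquad \log s\le j^2,\qquad (n+7)\log(n+1)\le6j^2 .
\]
We may therefore fix a nonzero integer $N(\cL)$ in the ideal generated by $\cL\cup\{W\}$ such that
\[
\log|N(\cL)|\le30j^2\cdot j^{4j+2}\cdot7j^4=210\,j^{4j+8}\le j^{12j}.
\]
Let $\cE_k$ be the set of prime divisors of all the $N(\cL)$ with $2\le j\le k$. Each of these primes is at most $\exp(k^{12k})$. For each $j$ there are at most $(j!)^{2j^2}\le j^{2j^3}$ sets $\cL$, and each $N(\cL)$ has at most $\log_2|N(\cL)|\le2j^{12j}$ prime divisors. Hence
\[
|\cE_k|\le 2k\cdot k^{2k^3+12k}\le k^{6k^3}.
\]

\medskip\noindent\textbf{Repeated sums force $p\in\cE_k$.}
Suppose that every permutation sum of $a,b\in\F_p^j$ is attained at least twice. Let $\cL^*$ be the set of all forms $L_{\sigma,\tau}$ that vanish at $(a,b)$. These forms lie in the $j^2$-dimensional space of bilinear forms over $\Q$. So some subset $\cL\subseteq\cL^*$ of size at most $j^2$ has the same $\Q$-span as $\cL^*$.

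A complex zero of $\cL\cup\{W\}$ would have distinct $X$-coordinates and distinct $Y$-coordinates, and it would be a zero of every form in $\cL^*$. All of its permutation sums would then be repeated, contradicting Theorem~\ref{thm:rearr}. Thus $\cL$ is inconsistent.

On the other hand, the $a_i$ are distinct and so are the $b_i$. Hence $(a,b)$ extends, by a suitable value of $Z$, to a zero of $\cL\cup\{W\}$ over $\F_p$. Evaluating at this zero gives $N(\cL)\equiv0\pmod p$, and so $p\in\cE_k$.
\end{proof}

\subsection{Non-vanishing of the minors}

\begin{theorem}\label{thm:main}
Let $k\ge2$, $p\notin\cE_k$ and $p>(2kh)^{(k-1)^2}$. Then every Fourier minor of order at most $k$ in characteristic $q$ is nonzero.
\end{theorem}

\begin{proof}
Let $\Delta=\det(\omega^{a_ib_l})_{1\le i,l\le j}$ with $2\le j\le k$, and translate so that $a_1=b_1=0$. Put $M=2kh$, and apply Lemma~\ref{lem:dirichlet} to the $(j-1)^2$ products $a_ib_l$ with $i,l\ge2$. We obtain $t\in\F_p^*$ and integers
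\[
\gamma_{il}\equiv ta_ib_l\pmod p,\qquad|\gamma_{il}|<p/M,
\]
where we set $\gamma_{il}=0$ if $i=1$ or $l=1$. Let $\eta$ be the primitive $p$th root of unity with $\eta^t=\omega$. Then $\Delta=D(\eta)$, where
\[
D(X)=\sum_{\sigma\in S_j}\operatorname{sgn}(\sigma)X^{e_\sigma},\qquad e_\sigma=\sum_{i=1}^j\gamma_{i\sigma(i)}\equiv ts_\sigma\pmod p .
\]
By Theorem~\ref{thm:unique}, some $e_\sigma$ differs from all the others, even modulo $p$. So $D$ has a coefficient equal to $\pm1$. Each $e_\sigma$ has at most $k-1$ nonzero terms, so the width of $D$ is less than
\[
\frac{2(k-1)p}{M}=\frac{k-1}k\cdot\frac ph\le\frac{p-1}h ,
\]
where the last step uses $p>k$. Lemma~\ref{lem:width} gives $\Delta\neq0$.
\end{proof}

\begin{remark}
The difficulty lies in the characteristics that are small compared with $k$. A complex Fourier minor of order $k$ is nonzero by Chebotar\"ev's theorem, and its norm is at most $k^{k(p-1)/2}$ in absolute value by Hadamard's inequality. If it vanishes in characteristic $q$, then $q^{(p-1)/h}$ divides this norm, so $q\le k^{kh/2}$. This argument says nothing about $q=2$.
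\end{remark}

\begin{corollary}\label{cor:uncertainty}
Under the hypotheses of Theorem~\ref{thm:main}, the following statements hold.
\begin{enumerate}
\item If $f:\F_p\to\Fbar_q$ satisfies $1\le|\supp f|\le k$, and $\widehat f(b)=\sum_af(a)\omega^{ab}$, then
\[
|\supp f|+|\supp\widehat f\,|\ge p+1 .
\]
\item Every cyclic code of length $p$ and redundancy at most $k$ over a finite field of characteristic $q$ is MDS.
\item The code $\EO_q(p,\Lambda)$ is MDS for every set $\Lambda$ of at most $k$ slopes.
\end{enumerate}
\end{corollary}

\begin{proof}
If $|\supp f|=j$ and $\widehat f$ had $j$ zeros, then a minor of order $j$ would vanish. This proves the first statement. A word of a cyclic code of redundancy $j$ has a Fourier transform with at least $j$ zeros. By the first statement, a nonzero word therefore has weight at least $j+1$. The third statement follows from Lemma~\ref{lem:criterion}.
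\end{proof}

\begin{corollary}\label{cor:almostall}
Let $\kappa(x)=\bigl\lfloor\frac12(\log x/\log\log x)^{1/3}\bigr\rfloor$. All but $O(x^{1/4})$ primes $p\le x$ have the following property. For every prime $q\neq p$ of index $h\le\exp\bigl((\log p)^{1/3}\bigr)$, all Fourier minors of order at most $\kappa(p)$ in characteristic $q$ are nonzero.
\end{corollary}

\begin{proof}
Discarding finitely many primes, we may assume that $k=\kappa(p)\ge2$, that $\kappa$ is nondecreasing on $[p,x]$, and that $\log(2k)\le(\log p)^{1/3}$. Then $\cE_k\subseteq\cE_{\kappa(x)}$, and
\[
\log|\cE_{\kappa(x)}|\le6\kappa(x)^3\log\kappa(x)\le\frac34\cdot\frac{\log x}{\log\log x}\cdot\frac{\log\log x}3=\frac{\log x}4 .
\]
Moreover,
\[
(k-1)^2\log(2kh)\le\tfrac14(\log p)^{2/3}\cdot2(\log p)^{1/3}<\log p .
\]
So Theorem~\ref{thm:main} applies to every such $p\notin\cE_{\kappa(x)}$.
\end{proof}

\subsection{Necessity of the hypotheses}

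The two familiar obstructions below show that neither the index nor the order of the minor can be left unrestricted.

\begin{proposition}\label{prop:necessary}
\leavevmode
\begin{enumerate}
\item If $p=2^m-1\ge7$ is prime, then some Fourier minor of order $3$ vanishes in characteristic $2$.
\item If $p>2q^2-3$, then some Fourier minor of order $(p-1)/2$ vanishes in characteristic $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, $\omega$ generates $\F_{2^m}^*$. So $1+\omega+\omega^b=0$ for some $b\in\F_p\setminus\{0,1\}$. Squaring this relation twice shows that every row of the submatrix with rows $\{1,2,4\}$ and columns $\{0,1,b\}$ sums to zero.

In the second case, take the $n=(p-1)/2$ rows indexed by the nonzero squares. The map $z\mapsto z^{q^2}$ permutes these rows, so their span has a basis defined over $\F_{q^2}$. Suppose that all maximal minors were nonzero. Projecting from $n-2$ of the columns of this basis, we would obtain $p-n+2=(p+5)/2$ distinct points on the projective line over $\F_{q^2}$. This requires $p\le2q^2-3$.
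\end{proof}

\subsection{The complex rearrangement theorem}

It remains to prove the geometric statement used in Theorem~\ref{thm:unique}.

\begin{theorem}\label{thm:rearr}
Let $a_1,\dots,a_k\in\C$ be distinct, let $b_1,\dots,b_k\in\C$ be distinct, and put $s_\sigma=\sum_ia_ib_{\sigma(i)}$. Every vertex of the convex hull of $\{s_\sigma:\sigma\in S_k\}$ equals $s_\sigma$ for exactly one $\sigma$. In particular, some permutation sum is attained exactly once.
\end{theorem}

\begin{proof}
Suppose that $s_\sigma=s_\tau$ is a vertex and $\sigma\ne\tau$. There is a nonempty open arc $J$ of the unit circle such that, for every $u\in J$, both $\sigma$ and $\tau$ maximize $\re(us_\pi)$ over $\pi\in S_k$. We use repeatedly that a complex number $z$ with $\re(uz)=0$ for all $u\in J$ is zero.

\medskip\noindent\textbf{Step 1: a cycle of optimal pairs.}
Let $G$ be the bipartite graph with edges $(i,\sigma(i))$ and $(i,\tau(i))$. Fix $u\in J$. By Theorem~\ref{thm:egervary}, there are real numbers $x_i,y_j$ such that $\re(ua_ib_j)\le x_i+y_j$ for all $i,j$, with equality on the edges of $G$. For two edges $(i,j)$ and $(i',j')$, we add the equalities at these edges and subtract the inequalities at $(i,j')$ and $(i',j)$. This gives
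\begin{equation}\label{eq:corner}
\re\bigl(u(a_i-a_{i'})(b_j-b_{j'})\bigr)\ge0 .
\end{equation}

The graph $G$ is the union of two different perfect matchings, so it contains a cycle of length $2m\ge4$. Rename the vertices of this cycle so that its edges are $(t,t)$ and $(t,t+1)$ for $t\in\Z/m\Z$. Both $\re(u\sum_ta_tb_t)$ and $\re(u\sum_ta_tb_{t+1})$ equal $\sum_t(x_t+y_t)$. They are thus equal for every $u\in J$, and so
\begin{equation}\label{eq:closed}
\sum_ta_t(b_{t+1}-b_t)=0 .
\end{equation}

\medskip\noindent\textbf{Step 2: a monotone polygon.}
Let $\Gamma\subset\C^2$ be the closed polygon
\[
(a_1,b_1)\to(a_1,b_2)\to(a_2,b_2)\to\cdots\to(a_m,b_m)\to(a_m,b_1)\to(a_1,b_1).
\]
Its sides are the segments
\[
V_t=\{a_t\}\times[b_t,b_{t+1}],\qquad H_t=[a_{t-1},a_t]\times\{b_t\},
\]
and its corners correspond to edges of $G$. We claim that
\begin{equation}\label{eq:monotone}
\re\bigl(u(a-a')(b-b')\bigr)\ge0\qquad\text{for all }(a,b),(a',b')\in\Gamma\text{ and }u\in J .
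\end{equation}
On each side one coordinate is constant. Hence $(a-a')(b-b')$ is an affine function of $(a,b)$ along a side when $(a',b')$ is fixed, and the same holds with the two points exchanged. Its value is therefore a convex combination of values at pairs of corners. So \eqref{eq:monotone} follows from \eqref{eq:corner}.

\medskip\noindent\textbf{Step 3: the polygon is simple.}
Different sides $V_t$ are disjoint because the $a_t$ are distinct. Different sides $H_s$ are disjoint because the $b_s$ are distinct. The sides $V_t$ and $H_s$ can meet only at the point $(a_t,b_s)$, and for $s\in\{t,t+1\}$ this point is their common corner.

Suppose that they meet and $s\notin\{t,t+1\}$. Then $a_t$ differs from $a_{s-1}$ and $a_s$, and $b_s$ differs from $b_t$ and $b_{t+1}$. So $(a_t,b_s)$ is an interior point of both sides. Put $\alpha=a_s-a_{s-1}$ and $\beta=b_{t+1}-b_t$, both of which are nonzero. For small $\varepsilon>0$, apply \eqref{eq:monotone} to the points
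\[
(a_t+\varepsilon\alpha,\,b_s)\in H_s\qquad\text{and}\qquad(a_t,\,b_s\pm\varepsilon\beta)\in V_t .
\]
The two signs together give $\re(u\alpha\beta)=0$ for all $u\in J$. Then $\alpha\beta=0$, a contradiction. Thus $\Gamma$ is a simple closed curve.

\medskip\noindent\textbf{Step 4: comparing areas.}
Fix $u\in J$ and replace every $b_t$ by $ub_t$. Equation \eqref{eq:closed} still holds, $\Gamma$ is still simple, and \eqref{eq:monotone} now holds with $u=1$. On $\Gamma$, introduce the coordinates
\[
w=a+\overline b,\qquad v=a-\overline b .
\]
For any two points of $\Gamma$,
\[
|w-w'|^2-|v-v'|^2=4\re\bigl((a-a')(b-b')\bigr)\ge0 .
\]
The pair $(w,v)$ determines $(a,b)$, so $w$ is injective on $\Gamma$. Its image is therefore a simple closed polygon $\partial\Omega$, and $v=F(w)$ for a $1$-Lipschitz map $F:\partial\Omega\to\C$.

A direct expansion gives
\[
\overline w\,dw-\overline v\,dv=2\,\overline a\,d\overline b+2\,b\,da .
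\]
By \eqref{eq:closed} we have $\oint_\Gamma a\,db=0$. Conjugation gives $\oint_\Gamma\overline a\,d\overline b=0$, and integration by parts gives $\oint_\Gamma b\,da=0$. Hence
\[
\oint_{\partial\Omega}\overline F\,dF=\oint_{\partial\Omega}\overline w\,dw ,
\]
and Lemma~\ref{lem:area} shows that $v=cw+c'$ on all of $\Gamma$.

Along $H_1$ the coordinate $b$ is constant, so $dv=dw$ and $c=1$. Along $V_1$ the coordinate $a$ is constant, so $dv=-dw$ and $c=-1$. Both sides have positive length, and this contradiction completes the proof.
\end{proof}

\section{Discussion and Conclusions}

In a fixed characteristic $q$, Chebotar\"ev's theorem fails for every large prime $p$. We have shown that it continues to hold for minors of bounded order whenever $p$ is large and $q$ has small index. For almost all $p$, this extends to minors whose order is a power of $\log p$. On the coding side, for any fixed number of parity columns, the full-length generalized EVENODD code is MDS for all large primes with primitive root $2$. The same is true for any other choice of slopes.

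The step that removes all dependence on the characteristic is the existence of a permutation sum with exactly one representation. It holds over $\C$ for a geometric reason, and it descends to all but a small set of primes $p$. Once the number of permutations is much larger than $p$, one can no longer expect a unique sum. Extending the results to minors of much larger order is therefore likely to need a different way of excluding cancellation.

\begin{thebibliography}{99}
\small

\bibitem{AA} G.~Alberti and L.~Ambrosio. A geometrical approach to monotone functions in $\mathbb R^n$. \emph{Math. Z.} 230 (1999), 259--316.

\bibitem{BLR} Y.~F. Bilu, V.~F. Lev, and I.~Z. Ruzsa. Rectification principles in additive number theory. \emph{Discrete Comput. Geom.} 19 (1998), 343--353.

\bibitem{BBBM} M.~Blaum, J.~Brady, J.~Bruck, and J.~Menon. EVENODD: an efficient scheme for tolerating double disk failures in RAID architectures. \emph{IEEE Trans. Comput.} 44 (1995), 192--202.

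\bibitem{BBV} M.~Blaum, J.~Bruck, and A.~Vardy. MDS array codes with independent parity symbols. \emph{IEEE Trans. Inform. Theory} 42 (1996), 529--542.

\bibitem{BR} M.~Blaum and R.~M. Roth. On lowest density MDS codes. \emph{IEEE Trans. Inform. Theory} 45 (1999), 46--59.

\bibitem{CLM} A.~Caragea, D.~G. Lee, R.~Malikiosis, et al. Principal minors of Fourier matrices of square-free order. arXiv:2505.24326, 2025.

\bibitem{EK} T.~Emmrich and S.~Kunis. Real and finite field versions of Chebotar\"ev's theorem. arXiv:2506.02947, 2025.

\bibitem{EM} P.~Erd\H{o}s and M.~R. Murty. On the order of $a$ (mod $p$). In \emph{Number Theory (Ottawa, 1996)}, CRM Proc. Lecture Notes 19, Amer. Math. Soc., 1999, 87--97.

\bibitem{EI} R.~J. Evans and I.~M. Isaacs. Generalized Vandermonde determinants and roots of unity of prime order. \emph{Proc. Amer. Math. Soc.} 58 (1976), 51--54.

\bibitem{Federer} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

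\bibitem{Grosu} C.~Grosu. $\F_p$ is locally like $\C$. \emph{J. London Math. Soc.} 89 (2014), 724--744.

\bibitem{HB} D.~R. Heath-Brown. Artin's conjecture for primitive roots. \emph{Quart. J. Math. Oxford} 37 (1986), 27--38.

\bibitem{Hooley} C.~Hooley. On Artin's conjecture. \emph{J. Reine Angew. Math.} 225 (1967), 209--220.

\bibitem{HSL} H.~Hou, K.~W. Shum, and H.~Li. On the MDS condition of Blaum--Bruck--Vardy codes with large number parity columns. \emph{IEEE Commun. Lett.} 20 (2016), 644--647.

\bibitem{KPS} T.~Krick, L.~M. Pardo, and M.~Sombra. Sharp estimates for the arithmetic Nullstellensatz. \emph{Duke Math. J.} 109 (2001), 521--598.

\bibitem{LR} E.~Louidor and R.~M. Roth. Lowest density MDS codes over extension alphabets. \emph{IEEE Trans. Inform. Theory} 52 (2006), 3186--3197.

\bibitem{Loukaki} M.~Loukaki. Chebotarev's theorem for groups of order $pq$ and an uncertainty principle. arXiv:2412.08600, 2024.

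\bibitem{Minty} G.~J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SL} P.~Stevenhagen and H.~W. Lenstra, Jr. Chebotar\"ev and his density theorem. \emph{Math. Intelligencer} 18 (1996), 26--37.

\bibitem{Tao} T.~Tao. An uncertainty principle for cyclic groups of prime order. \emph{Math. Res. Lett.} 12 (2005), 121--127.

\bibitem{Zhang} G.~Zhang. On the Chebotar\"ev theorem over finite fields. \emph{Finite Fields Appl.} 56 (2019), 97--108.

\end{thebibliography}

\end{document}
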